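# Dispersive shock waves in the generalized KdV equation and the accuracy of El's fitting method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the generalized Korteweg–de Vries equation $u_t+f(u)_x+u_{xxx}=0$ resolves a step within Whitham's modulation theory. For non-integrable fluxes, the edge speeds of the resulting dispersive shock wave are commonly computed by the fitting method of El, whose mathematical validity has been an open problem. We prove that every weak compressive step is resolved by a unique simple wave of the modulation system, along which the period function is increasing and convex in the phase speed. For a step of height $\delta$ above the state $u_+$, the true edge speeds differ from El's values by $C_\pm f^{(4)}(u_+)\delta^3+\mathcal O(\delta^4)$, with explicit positive constants $C_\pm$. Hence the method is exact for all weak steps if and only if $f$ is a polynomial of degree at most three. For every other analytic flux, we also show that the modulation system cannot be written in Riemann invariants.

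## 1. Introduction

We consider the generalized Korteweg–de Vries (gKdV) equation with step data,

$$u_t+f(u)_x+u_{xxx}=0,\qquad u(0,x)=\begin{cases}u_-,&x<0,\\ u_+,&x>0.\end{cases}\tag{1.1}$$

The flux $f$ is real analytic near $u_+$, and we assume that $f''(u_+)>0$ and $\delta:=u_--u_+>0$. Compressive steps with $f''(u_+)<0$ reduce to this case under $u\to-u$.

### 1.1. Background and motivations

Dispersion replaces the shock of the equation $u_t+f(u)_x=0$ by an expanding train of oscillations, called a dispersive shock wave. For the KdV equation, Gurevich and Pitaevskii [7] described it as a self-similar solution of Whitham's modulation equations [16]. The solution occupies a fan $s_-<x/t<s_+$. The amplitude vanishes at the trailing edge $s_-$, and the period diverges at the leading edge $s_+$.

This solution is explicit because the modulation system has Riemann invariants. Strict hyperbolicity and genuine nonlinearity of that system were proved by Levermore [12]. Riemann invariants are also available for cubic fluxes, that is, for the modified KdV and Gardner equations [3, 11].

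For non-integrable equations, El [4] proposed to compute $s_\pm$ from the linear dispersion relation alone. For (1.1) this relation is $\omega=f'(\bar u)k-k^3$. The method prescribes the problems

$$\frac{dk}{d\bar u}=\frac{f''(\bar u)}{3k},\quad k(u_+)=0,\qquad\qquad \frac{d\tilde k}{d\bar u}=-\frac{f''(\bar u)}{3\tilde k},\quad \tilde k(u_-)=0$$

for the wave number and the conjugate wave number. The edge speeds are then taken to be $f'(u_-)-3k(u_-)^2$ and $f'(u_+)+\tilde k(u_+)^2$, which gives

$$s_-^{\rm El}=2f'(u_+)-f'(u_-),\qquad s_+^{\rm El}=\tfrac13f'(u_+)+\tfrac23f'(u_-).\tag{1.2}$$

The method reproduces the integrable cases and agrees well with simulations of moderate steps. It has become a standard tool, see [5, 6, 9].

The closest rigorous work is by Benzoni-Gavage, Mietka, and Rodrigues [1], who determined the eigenfields of general modulation systems near the harmonic and solitary wave limits. They point out that El's method extrapolates from these two limits through the interior of the fan, and that this seems hard to justify without Riemann invariants. They describe the question of its validity as "one of the key problems of the field". The simple wave joining the two limits is not constructed in [1], and we know of no construction for a non-integrable flux.

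Two other lines of work suggest where a discrepancy may occur. The first correction to the KdV equation can be removed by a formal change of variables, which was applied to undular bores in [13], whereas the second correction meets an obstruction [8]. Also, collisions of two solitons with very different sizes are inelastic outside the integrable cases [14].

*The purpose of this work is to construct the dispersive shock wave for every weak step and to decide whether (1.2) gives its edge speeds.*

### 1.2. Main results

Let $F'=f$. A traveling wave $u=\phi(x-ct)$ satisfies

$$(\phi')^2=P(\phi),\qquad P(u):=2E+2au+cu^2-2F(u),$$

where $E$ and $a$ are constants of integration. Let $I$ be a small open interval containing $u_+$, and set

$$\Omega=\{(u_0,u_1,u_2)\in I^3:\ u_0<u_1<u_2\}.$$

For each point of $\Omega$, there is a unique triple $(E,a,c)$ such that $P$ vanishes at $u_0,u_1,u_2$. In terms of divided differences,

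$$P=-2pZ,\qquad p(u)=\prod_{j=0}^2(u-u_j),\qquad Z(u)=F[u_0,u_1,u_2,u],\qquad c=2F[u_0,u_1,u_2].\tag{1.3}$$

Since $Z$ is close to $f''(u_+)/6>0$, there is a periodic wave with range $[u_1,u_2]$. Its period function, mass, and momentum are

$$T=\oint\frac{du}{\sqrt P},\qquad M=\oint\frac{u\,du}{\sqrt P},\qquad Q=\frac12\oint\frac{u^2\,du}{\sqrt P}.$$

Conservation of waves and the averaged conservation laws for $u$ and $u^2/2$ form the Whitham system [16, 10]:

$$\partial_t\frac1T+\partial_x\frac cT=0,\qquad \partial_t\frac MT+\partial_x\Big(\frac{cM}T+a\Big)=0,\qquad \partial_t\frac QT+\partial_x\Big(\frac{cQ}T-E\Big)=0.\tag{1.4}$$

As in [7, 4, 6], a *dispersive shock wave* is a simple wave of the middle characteristic family that joins the two limits. More precisely, it is a $C^1$ map $(s_-,s_+)\ni x/t\mapsto(u_0,u_1,u_2)\in\Omega$ that solves (1.4), such that $x/t$ equals the middle characteristic speed and

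$$u_1,u_2\to u_-\ \text{ as }x/t\to s_-,\qquad u_0,u_1\to u_+\ \text{ as }x/t\to s_+.\tag{1.5}$$

The first theorem provides this solution.

**Theorem 1.1.** *There are an interval $I\ni u_+$ and $\delta_0>0$ such that system (1.4) is strictly hyperbolic in $\Omega$ and has exactly one dispersive shock wave for each $\delta\in(0,\delta_0)$. Across the fan, the amplitude $u_2-u_1$ and the phase speed $c$ are strictly increasing, and $T$ is a strictly increasing and strictly convex function of $c$. The mean $M/T$ tends to $u_\pm$ at the edges. At the trailing edge, $2\pi/T\to k_->0$ and $s_-=f'(u_-)-3k_-^2$. At the leading edge, $T\to\infty$ and $c\to s_+$.*

The second theorem compares its edge speeds with (1.2).

**Theorem 1.2.** *The edge speeds in Theorem 1.1 satisfy*

$$s_\pm=s_\pm^{\rm El}+C_\pm f^{(4)}(u_+)\,\delta^3+\mathcal O(\delta^4)\quad\text{as }\delta\to0.\tag{1.6}$$

*The constants $C_\pm$ are given by (5.7). They do not depend on $f$, and*

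$$\tfrac{14}{75}\le C_-\le\tfrac15,\qquad \tfrac1{45}\le C_+\le\tfrac2{45}.$$

*If $f$ is a polynomial of degree at most three, then $s_\pm=s_\pm^{\rm El}$.*

**Corollary 1.3.** *Let $f$ be real analytic with $f''>0$ on an open interval $J$. Either formula in (1.2) is correct for every $u_+\in J$ and all sufficiently small $\delta>0$ if and only if $f$ is a polynomial of degree at most three.*

For example, let $f(u)=u^\nu$ with $\nu>1$ and $u_+>0$. For weak steps, both errors have the sign of $(\nu-2)(\nu-3)$. Thus (1.2) underestimates both speeds for the Schamel equation ($\nu=3/2$) and for the quartic KdV equation ($\nu=4$). Since the width of the fan is of order $\delta$, the relative error is of order $\delta^2$, which is consistent with the practical success of the method.

The last theorem shows that the structure discussed in [1] is indeed absent. A *Riemann invariant of the middle family* is a $C^2$ function without critical points that is constant along the eigenvector fields of the other two families. Any diagonalization of (1.4) supplies such a function.

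**Theorem 1.4.** *If $f$ is not a polynomial of degree at most three and $I$ is small enough, then the middle family of (1.4) has no Riemann invariant on any nonempty open subset of $\Omega$.*

**Remark 1.5.** Like El's method, these results concern the modulation system. We do not prove that solutions of (1.1) follow the modulated wave, and we do not construct the fan for large steps.

### 1.3. Methodology and organization of the paper

The approach has features in common with the work of Natali, Pelinovsky, and Wang [15] on a Schrödinger equation with intensity-dependent dispersion. They prove that the period function is monotone along entire families of periodic orbits, and they use its derivative to control the Morse index of a Hessian. For one of their families, they move the period integral to a fixed interval and read the sign from the integrand.

A dispersive shock wave is also a family of periodic orbits, running from a center to a homoclinic orbit. Along this family,

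$$\frac xt=c-\frac{T}{dT/dc},\qquad\text{so that}\qquad \frac{d}{dc}\Big(\frac xt\Big)=\frac{T\,d^2T/dc^2}{(dT/dc)^2}.$$

Therefore the fan exists when the period function is monotone and convex. The new difficulty is that the family is not known in advance. Its direction is an eigenvector of a problem that degenerates at both ends.

In Section 2, we identify $dT/dc$ with an eigenvalue of the Hessian of the action and move this Hessian to a fixed interval, which removes both degeneracies. In Section 3, we find the middle eigenvector and compute the Morse index. Monotonicity and convexity of the period function are proved in Section 4, which yields Theorem 1.1. Theorems 1.2 and 1.4 are proved in Sections 5 and 6.

## 2. Periodic waves and their characteristic speeds

We rewrite the eigenvalue problem for (1.4) in a form that is regular up to the harmonic and solitary wave limits.

### 2.1. Preliminary facts

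We regard $\oint$ as an integral over a small complex loop around $[u_1,u_2]$. The branch and orientation are chosen so that $\oint hP^{-1/2}du=2\int_{u_1}^{u_2}hP^{-1/2}du$ for holomorphic $h$.

A tangent vector $(\dot E,\dot a,\dot c)$ is identified with the polynomial $\sigma=\frac12\dot P=\dot E+\dot au+\frac12\dot cu^2$. On real polynomials of degree at most two, we define

$$\mathcal H(\sigma,\tau)=-\oint\sigma\tau P^{-3/2}du,\qquad \mathcal S(\sigma,\tau)=\sigma'\tau'-\sigma\tau''-\sigma''\tau.$$

The form $\mathcal H$ is the Hessian of the action $\oint\sqrt P\,du$, or equivalently the Jacobian of $(T,M,Q)$ with respect to $(E,a,c)$. The expression $\mathcal S(\sigma,\tau)$ does not depend on $u$. It is the polarized discriminant and has signature $(+,+,-)$.

The next lemma restates the classical action form of (1.4), see [16, 2].

**Lemma 2.1.** *A vector $\sigma\ne0$ is a characteristic direction of (1.4) with speed $s$ if and only if $s\neq c$ and $\kappa=T/(c-s)$ satisfies*

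$$\mathcal H(\sigma,\cdot)+\kappa\,\mathcal S(\sigma,\cdot)=0.\tag{2.1}$$

*In this case, $\dot T=\kappa\dot c$.*

*Proof.* Replacing $\partial_t$ by $-s\partial_x$ in (1.4) and using the first equation to simplify the other two, we obtain

$$(c-s)\dot T=T\dot c,\qquad (c-s)\dot M=-T\dot a,\qquad (c-s)\dot Q=T\dot E.$$

Hence $s\ne c$. For $\tau=1,u,u^2/2$, the values of $\mathcal H(\sigma,\tau)$ are $\dot T,\dot M,\dot Q$, and those of $\mathcal S(\sigma,\tau)$ are $-\dot c,\dot a,-\dot E$. This gives (2.1). ∎

### 2.2. The Hessian in terms of the roots

We introduce

$$\alpha=u_1-u_0,\qquad \beta=u_2-u_1,\qquad \gamma=\alpha+\beta,\qquad m=\beta/\gamma\in(0,1).$$

On $[u_1,u_2]$, we write $u=u_1+\beta\theta$ and set

$$q=\theta(1-\theta),\qquad n=\frac{u-u_0}{\gamma}=1-m(1-\theta),\qquad \langle h\rangle=\int_0^1\frac{h\,d\theta}{\sqrt{qn}}.$$

Then

$$\oint\frac{h\,du}{\sqrt{-2p}}=\sqrt{\frac2\gamma}\,\langle h\rangle,\qquad T=\sqrt{\frac2\gamma}\,\langle Z^{-1/2}\rangle.\tag{2.2}$$

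Let $w=Z^{-3/2}$. Primes on $Z$ and $w$ denote derivatives in $u$ with the roots held fixed.

We expand $\sigma=\sum_j\eta_jp_j$, where $p_j=p/(u-u_j)$. Differentiation of $P(u_j)=0$ gives

$$\eta_j=Z(u_j)\,\dot u_j,\qquad \dot c=2(\eta_0+\eta_1+\eta_2).\tag{2.3}$$

For $\{i,j,l\}=\{0,1,2\}$, we put $\rho_l=\eta_i+\eta_j$.

**Lemma 2.2.** *With $A_l=\langle(u-u_l)w\rangle$ and $B_j=2\langle p_jw'\rangle$, we have*

$$\sqrt{2\gamma}\,\mathcal H(\sigma,\sigma)=\sum_lA_l\rho_l^2+\sum_jB_j\eta_j^2,\qquad \mathcal S(\sigma,\sigma)=\alpha\gamma\rho_0^2-\alpha\beta\rho_1^2+\beta\gamma\rho_2^2.\tag{2.4}$$

*Proof.* By (1.3),

$$\mathcal H(p_i,p_j)=\frac12\oint\frac{p_ip_j}{p}\,\frac{w\,du}{\sqrt{-2p}}.$$

For $i\ne j$, we have $p_ip_j/p=u-u_l$, so that $\sqrt{2\gamma}\,\mathcal H(p_i,p_j)=A_l$. For the diagonal entries, we use

$$\frac{d}{du}\,\frac{w\sqrt{-2p}}{u-u_j}=\frac1{\sqrt{-2p}}\Big(\frac{p_jw}{u-u_j}-p_j'w-2p_jw'\Big).$$

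Since $p_j'=(u-u_i)+(u-u_l)$, integration over the loop yields $\sqrt{2\gamma}\,\mathcal H(p_j,p_j)=A_i+A_l+B_j$.

Evaluating $\mathcal S$ at $u_l$, we find $\mathcal S(p_i,p_j)=p'(u_l)$ for $i\neq j$, and $\mathcal S(p_j,p_j)=(u_i-u_l)^2=p'(u_i)+p'(u_l)$. The values of $p'$ at $u_0,u_1,u_2$ are $\alpha\gamma,-\alpha\beta,\beta\gamma$, which completes the proof. ∎

### 2.3. Removal of the degeneracies

We define

$$G=\langle(n+\theta)w\rangle,\qquad D=\langle q(3w+2\gamma nw')\rangle,$$

$$b_0=\langle qw'\rangle,\qquad b_1=\langle q(w'+2\gamma nw'')\rangle,\qquad b_2=\langle nw'\rangle.$$

The eigenvector and the eigenvalue are written in terms of new unknowns $(y_0,\rho,y_2)$ and $z$:

$$(\rho_0,\rho_1,\rho_2)=(\beta y_0,\rho,\alpha y_2),\qquad \kappa=\frac{\mu}{\alpha\sqrt{2\gamma}},\qquad \mu=\langle\theta w\rangle+\beta z.\tag{2.5}$$

**Lemma 2.3.** *The quadratic form $\Psi=\sqrt{2\gamma}\,\beta^{-2}(\mathcal H+\kappa\mathcal S)(\sigma,\sigma)$ is given by*

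$$\begin{aligned}\Psi={}&\gamma(G+\beta z)y_0^2+\alpha(D+\gamma z)y_2^2-z\rho^2-\tfrac12b_0(\rho+\alpha y_2-\beta y_0)^2\\&+\tfrac12b_1\big[\beta^2y_0^2+(\rho-\alpha y_2)^2\big]+\gamma b_2y_0(\rho-\alpha y_2).\end{aligned}\tag{2.6}$$

*Proof.* Integrating the $\theta$-derivative of $h(u)\sqrt{qn}$ over $[0,1]$ gives

$$\langle(2\theta-1)nh\rangle=m\langle q(h+2\gamma nh')\rangle.\tag{2.7}$$

We have $A_0=\gamma\langle nw\rangle$ and $A_1=\beta\langle\theta w\rangle$. By (2.7),

$$\alpha A_2+\gamma A_1=\beta\gamma\big\langle[(2\theta-1)n+2mq]w\big\rangle=\beta^2D.$$

Hence the coefficients of $\rho_0^2,\rho_1^2,\rho_2^2$ in $\sqrt{2\gamma}(\mathcal H+\kappa\mathcal S)$, apart from the terms with $B_j$, are

$$A_0+\gamma\mu=\gamma(G+\beta z),\qquad A_1-\beta\mu=-\beta^2z,\qquad A_2+\frac{\beta\gamma}\alpha\mu=\frac{\beta^2}\alpha(D+\gamma z).$$

Using (2.7) once more, we obtain

$$B_0=-2\beta^2b_0,\qquad B_1+B_2=2\beta\gamma\langle(2\theta-1)nw'\rangle=2\beta^2b_1,\qquad B_2-B_1=2\beta\gamma b_2.$$

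It remains to substitute $2\eta_0=\rho+\alpha y_2-\beta y_0$, $\eta_2+\eta_1=\beta y_0$, and $\eta_2-\eta_1=\rho-\alpha y_2$. ∎

**Remark 2.4.** Lemma 2.3 and the formulas (2.4) hold for every function $Z$ that is holomorphic near $[u_1,u_2]$ and positive on it, provided that $\mathcal H$ is defined with $P=-2pZ$.

## 3. Spectral analysis of the modulation system

We solve (2.1) uniformly in $m\in[0,1]$ and show that the solution belongs to the middle family.

### 3.1. Construction of the eigenvector

We use $(m,u_1,\gamma)$ as coordinates, so that $\alpha=(1-m)\gamma$ and $\beta=m\gamma$. Let $\mathcal A$ be the class of functions $g(m,u_1,\gamma)$ with the following properties, for some complex neighborhood $\mathcal U$ of $(u_+,0)$:

- $g$ is continuous on $[0,1]\times\mathcal U$, holomorphic in $(u_1,\gamma)$, and real for real arguments;
- $g$ is $C^1$ for $m<1$, and both $g$ and $(1-m)\partial_mg$ are bounded.

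If $g\in\mathcal A$ is $\mathcal O(\gamma^N)$ as $\gamma\to0^+$, then $g/\gamma^N\in\mathcal A$ by Cauchy's formula. In particular, such an estimate is uniform in $m$ and is preserved by $(1-m)\partial_m$. We shrink $\mathcal U$ and $I$ finitely many times without further mention.

**Lemma 3.1.** *The functions $G,D,b_0,b_1,b_2$, and $\langle\theta w\rangle$ belong to $\mathcal A$. For real $u_1$ and small real $\gamma$, the functions $G$, $D$, and $\langle\theta w\rangle$ are bounded below by a positive constant.*

*Proof.* The functions $w,w',w''$, evaluated at $u=u_1+m\gamma\theta$, are holomorphic in all variables. Each numerator contains a factor $\theta$ or $n$, and $\theta\le n\le1$. Hence all integrands are bounded by $Cq^{-1/2}$. The same bound holds after applying $(1-m)\partial_m$, because $(1-m)|\partial_mn|\le n$. Dominated convergence gives the first assertion.

At $\gamma=0$, we have $w=(f''(u_1)/6)^{-3/2}$. The lower bounds follow from $\langle\theta\rangle\ge\pi/2$ and $\langle q\rangle\ge\pi/8$. ∎

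**Proposition 3.2.** *There are $y_0,y_2,z\in\mathcal A$ such that (2.5) with $\rho=2$ solves (2.1) in $\Omega$. The corresponding eigenvalue $\kappa$ is positive, and*

$$(\eta_0,\eta_1,\eta_2)=(1,-1,1)+\tfrac12\alpha y_2\,(1,1,-1)+\tfrac12\beta y_0\,(-1,1,1).\tag{3.1}$$

*Proof.* Equation (2.1) says that the gradient of $\Psi$ in $(y_0,y_2,\rho)$ vanishes. We set $\rho=2$ and divide the first two components by $\gamma$ and $\alpha$, respectively. With $U=2+\alpha y_2-\beta y_0$ and $W=2-\alpha y_2$, this gives

$$\begin{aligned}2(G+\beta z)y_0+mb_0U+m\beta b_1y_0+b_2W&=0,\\ 2(D+\gamma z)y_2-b_0U-b_1W-\gamma b_2y_0&=0,\\ -4z-b_0U+b_1W+\gamma b_2y_0&=0.\end{aligned}\tag{3.2}$$

This system has the form

$$Gy_0=-mb_0-b_2+\gamma R_0,\qquad Dy_2=b_0+b_1+\gamma R_2,\qquad 2z=b_1-b_0+\gamma R_1,\tag{3.3}$$

where the $R_j$ are fixed polynomials in $y_0,y_2,z,b_0,b_1,b_2,m$.

By Lemma 3.1, system (3.3) defines a contraction on a fixed ball for small $|\gamma|$, uniformly in $m\in[0,1]$. Its solution is continuous, holomorphic in $(u_1,\gamma)$, and $C^1$ for $m<1$. Differentiating (3.3) in $m$ shows that it belongs to $\mathcal A$. Finally, $\mu=\langle\theta w\rangle+\mathcal O(\gamma)>0$, and (3.1) follows from (2.5). ∎

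### 3.2. Morse index and strict hyperbolicity

From now on, $(\kappa,\sigma)$ denotes the solution in Proposition 3.2.

**Proposition 3.3.** *In $\Omega$, the other two eigenvalues of (2.1) are real and can be labeled so that $\kappa>\kappa_1>0>\kappa_3$. The form $\mathcal H$ is nondegenerate with Morse index one. System (1.4) is strictly hyperbolic, and its middle speed is*

$$s=c-\frac T\kappa=c-\frac{2\alpha\langle Z^{-1/2}\rangle}{\mu}.\tag{3.4}$$

*Proof.* On the plane $\rho=0$, formula (2.6) gives

$$\Psi=\gamma Gy_0^2+\alpha Dy_2^2+\mathcal O(\gamma)\,(\gamma y_0^2+\alpha y_2^2),$$

which is positive definite. This plane is complementary to $\sigma$. Hence $\mathcal H+\kappa\mathcal S$ is nonnegative, and its kernel is spanned by $\sigma$.

By (2.4), $\mathcal S(\sigma,\sigma)=\alpha\beta(-4+\mathcal O(\gamma^2))<0$. Thus $\mathcal S$ is positive definite on the $\mathcal S$-orthogonal complement $\sigma^\perp$, which is also $\mathcal H$-orthogonal to $\sigma$. Consequently, (2.1) has two real eigenvalues $\kappa_1\ge\kappa_3$ on $\sigma^\perp$, and both are smaller than $\kappa$.

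Since $p_0$ vanishes at $u_1$ and $u_2$, the loop in $\mathcal H(p_0,p_0)$ can be collapsed onto the real segment, which gives $\mathcal H(p_0,p_0)<0$. On the other hand, $\mathcal H(\sigma,\sigma)=-\kappa\mathcal S(\sigma,\sigma)>0$. Therefore $\mathcal H$ takes a negative value on $\sigma^\perp$, and so $\kappa_1>0$.

In the basis $\{1,u,u^2\}$, we have $\mathcal H_{02}=\mathcal H_{11}$, and the nonzero entries of $\mathcal S$ are $\mathcal S_{11}=1$ and $\mathcal S_{02}=\mathcal S_{20}=-2$. Hence $\operatorname{tr}(\mathcal S^{-1}\mathcal H)=0$, and $\kappa_3=-\kappa-\kappa_1<0$.

It follows that $\mathcal H$ is nondegenerate with exactly one negative direction. In particular, the densities in (1.4) are local coordinates. By Lemma 2.1, the speeds are

$$c-\frac T{\kappa_1}<c-\frac T\kappa<c-\frac T{\kappa_3}.$$

The second expression in (3.4) follows from (2.2) and (2.5). ∎

## 4. Monotonicity of the period function

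We prove Theorem 1.1 by following the integral curves of $\sigma$. By (2.3) and (3.1),

$$Z(u_1)\,(\dot u_0,\dot u_1,\dot u_2)=(1,-1,1)+\mathcal O(\gamma),\qquad Z(u_1)\,\gamma\dot m=Z(u_1)(\dot\beta-m\dot\gamma)=2+\mathcal O(\gamma).$$

Thus $m$ is a parameter on every integral curve, and

$$\frac{du_1}{dm}=-\frac\gamma2+\mathcal O(\gamma^2),\qquad \frac{d\gamma}{dm}=\mathcal O(\gamma^2),\tag{4.1}$$

with right-hand sides in $\mathcal A$. We also have

$$\frac{d\beta}{dm}=\gamma+\mathcal O(\gamma^2)>0,\qquad \frac{dc}{dm}=\gamma Z(u_1)+\mathcal O(\gamma^2)>0.\tag{4.2}$$

**Proposition 4.1.** *Along every integral curve of $\sigma$ in $\Omega$,*

$$\frac{dT}{dc}>0,\qquad \frac{d^2T}{dc^2}>0,\qquad \frac{ds}{dm}>0.$$

*Proof.* Lemma 2.1 gives $dT/dc=\kappa>0$. By (2.5),

$$\kappa=\frac{\mu}{\sqrt2\,(1-m)\gamma^{3/2}},\qquad \mu=\Big(\frac{f''(u_1)}6\Big)^{-3/2}\langle\theta\rangle+\mathcal O(\gamma),$$

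where the remainder belongs to $\mathcal A$. The integrand of $\langle\theta\rangle$ increases with $m$, because $n$ decreases. Using (4.1), we obtain

$$(1-m)\frac{d}{dm}\log\kappa=1+(1-m)\frac{d}{dm}\log\langle\theta\rangle+\mathcal O(\gamma)\ge1-C\gamma>0.$$

Together with (4.2), this proves convexity. Finally, differentiating $s=c-T/\kappa$ and using $dT=\kappa\,dc$ gives $ds=T\kappa^{-2}d\kappa$. ∎

*Proof of Theorem 1.1.* **Existence.** We solve (4.1) with the data $u_1=u_+$ and $\gamma=g$ at $m=1$. The right-hand sides are continuous in $m\in[0,1]$ and holomorphic in $(u_1,\gamma)$, and they vanish at $\gamma=0$. Hence, for small $|g|$, the solution exists on $[0,1]$ and is analytic in $g$, with

$$\gamma(m)=g+\mathcal O(g^2),\qquad u_1(0)=u_++\tfrac12g+\mathcal O(g^2).$$

The map $g\mapsto u_1(0)$ is strictly increasing near zero. For small $\delta>0$, there is therefore a unique small $g=2\delta+\mathcal O(\delta^2)$ with $u_1(0)=u_-$, and the curve lies in $\Omega$ for $0<m<1$.

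By Proposition 4.1, we can parameterize this curve by $x/t=s$. Lemma 2.1 shows that it then solves (1.4). Conditions (1.5) hold because $\beta=0$ at $m=0$ and $\alpha=0$ at $m=1$. The monotonicity and convexity statements follow from (4.2) and Proposition 4.1.

**Limits at the edges.** Let $c_-$ and $c_+$ be the values of $c$ at $m=0$ and $m=1$.

At $m=0$, we have $\langle1\rangle=\pi$ and $\mu=\frac\pi2Z(u_1)^{-3/2}$. By (2.2) and (3.4), $k_-^2=2\gamma Z(u_1)$ and $s_-=c_--2k_-^2$. Computing $P''(u_1)$ from the definition of $P$ and from (1.3) gives $k_-^2=f'(u_-)-c_-$. Thus

$$s_-=f'(u_-)-3k_-^2=3c_--2f'(u_-).\tag{4.3}$$

As $m\to1$, we have $\langle1\rangle\to\infty$ and $\langle1\rangle\le\pi(1-m)^{-1/2}$. Hence $T\to\infty$, and (3.4) yields $s_+=c_+$. At both edges,

$$\frac MT-u_1=\beta\,\frac{\langle\theta Z^{-1/2}\rangle}{\langle Z^{-1/2}\rangle}\to0.$$

**Uniqueness.** Consider any dispersive shock wave in $\Omega$. Since its middle speed equals $x/t$, its derivative with respect to $x/t$ does not vanish. By Lemma 2.1 and Proposition 3.3, this derivative is a multiple of $\sigma$. The wave is therefore an arc of a solution of (4.1).

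On this arc, $\gamma$ is bounded away from zero, because $d\log\gamma/dm$ is bounded. Conditions (1.5) then force $m$ to cover $(0,1)$, with $u_1(1)=u_+$ and $u_1(0)=u_-$. Since $\gamma(1)\le|I|$, the monotonicity of $g\mapsto u_1(0)$ identifies the arc with the curve constructed above. ∎

## 5. Edge speeds of the dispersive shock wave

We prove Theorem 1.2 by comparing $Z$ with its tangent line. The comparison is expressed in the variables

$$r_1=\tfrac12(u_0+u_1),\qquad r_2=\tfrac12(u_0+u_2),\qquad r_3=\tfrac12(u_1+u_2),$$

which are the Riemann invariants of the KdV modulation system [16].

### 5.1. The integrable case

The next lemma is known in other forms [3, 11]. We include a direct proof.

**Lemma 5.1.** *If $Z$ is affine and positive on $[u_0,u_2]$, then $(\eta_0,\eta_1,\eta_2)=(Z(u_0),-Z(u_1),Z(u_2))$ is an eigenvector of (2.1).*

*Proof.* Let $g_1=(u-u_0)(u-u_2)$ and $g_2=(u-u_1)Z$, so that $P=-2g_1g_2$. The polynomial $\tau=g_1'g_2-g_1g_2'$ has degree at most two. Its values at $u_0,u_1,u_2$ show that it has the stated coordinates. Since

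$$(g_1P^{-1/2})'=-\tau g_1P^{-3/2},\qquad (g_2P^{-1/2})'=\tau g_2P^{-3/2},$$

we have $\mathcal H(\tau,g_1)=\mathcal H(\tau,g_2)=0$. Evaluating $\mathcal S(\tau,g_j)$ at a root of $g_j$ gives $\mathcal S(\tau,g_j)=0$.

The functionals $\mathcal H(\tau,\cdot)$ and $\mathcal S(\tau,\cdot)\neq0$ thus vanish on the same plane, so the first is a multiple of the second. ∎

If $f$ is a polynomial of degree at most three, then $Z$ is affine. After normalization to $\rho=2$, the eigenvector in Lemma 5.1 gives a bounded solution of (3.2), so it coincides with $\sigma$ for small $\gamma$. By (2.3), $(\dot u_0,\dot u_1,\dot u_2)$ is proportional to $(1,-1,1)$. In this case, $r_1$ and $r_3$ are constant across the fan.

### 5.2. Drift of the Riemann invariants

For general $f$, let $\hat Z(u)=Z(u_1)+Z'(u_1)(u-u_1)$. A hat marks the quantities computed with $\hat Z$ in place of $Z$, see Remark 2.4. By Lemma 5.1, the corresponding system (3.2) has a bounded solution with

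$$\hat y_0=-\hat y_2=\frac{2Z'(u_1)}{\hat Z(u_0)+\hat Z(u_2)}.\tag{5.1}$$

At $\gamma=0$, we have $Z(u_1)=f''(u_1)/6$ and $Z''(u_1)=f^{(4)}(u_1)/60$. Hence

$$\frac{Z''(u_1)}{Z(u_1)}=\chi+\mathcal O(\gamma),\qquad \chi:=\frac{f^{(4)}(u_1)}{10f''(u_1)}.$$

We define

$$X(m)=\frac{\langle q(n+m\theta)\rangle}{\langle q\rangle},\qquad Y(m)=m\,\frac{\langle\theta(n+mq)\rangle}{\langle n+mq\rangle}.\tag{5.2}$$

**Lemma 5.2.** *Uniformly in $m\in[0,1]$,*

$$y_0-\hat y_0=\chi\gamma Y+\mathcal O(\gamma^2),\qquad y_2-\hat y_2=-\chi\gamma X+\mathcal O(\gamma^2).\tag{5.3}$$

*Proof.* Let $w_*=w(u_1)$. On $[u_1,u_2]$, Taylor's formula gives

$$w-\hat w=\mathcal O(\gamma^2),\qquad w'-\hat w'=-\tfrac32\chi w_*\gamma m\theta+\mathcal O(\gamma^2),\qquad w''-\hat w''=-\tfrac32\chi w_*+\mathcal O(\gamma).$$

Hence $G-\hat G$ and $D-\hat D$ are $\mathcal O(\gamma^2)$, and

$$(b_0-\hat b_0,\ b_1-\hat b_1,\ b_2-\hat b_2)=-\tfrac32\chi w_*\gamma\,\big(\langle mq\theta\rangle,\ \langle q(m\theta+2n)\rangle,\ \langle mn\theta\rangle\big)+\mathcal O(\gamma^2).$$

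Subtracting the two versions of (3.3) shows first that the two solutions differ by $\mathcal O(\gamma)$. The terms $\gamma R_j$ then contribute only $\mathcal O(\gamma^2)$ to the difference, so that

$$w_*\langle n+\theta\rangle(y_0-\hat y_0)=\tfrac32\chi w_*\gamma m\langle\theta(n+mq)\rangle+\mathcal O(\gamma^2),$$

$$3w_*\langle q\rangle(y_2-\hat y_2)=-3\chi w_*\gamma\langle q(n+m\theta)\rangle+\mathcal O(\gamma^2).$$

Identity (2.7) with $h=1$, together with $\theta n=\theta-mq$, gives $\langle n+\theta\rangle=\frac32\langle n+mq\rangle$. This yields (5.3). ∎

**Proposition 5.3.** *Along the integral curves of $\sigma$,*

$$\begin{aligned}\frac{dr_1}{dm}&=-\frac{\chi\gamma^3}{8}(1-m)(1-m+2X)+\mathcal O(\gamma^4),\\ \frac{dr_3}{dm}&=\frac{\chi\gamma^3}{8}\,m(2Y-m)+\mathcal O(\gamma^4).\end{aligned}\tag{5.4}$$

*Proof.* We multiply $\sigma$ by $\frac12(\hat Z(u_0)+\hat Z(u_2))$, and we note that

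$$\frac{\hat Z(u_j)}{Z(u_j)}=1-\frac\chi2(u_j-u_1)^2+\mathcal O(\gamma^3).$$

By (2.3), (3.1), Lemma 5.1, and (5.3), we have, up to $\mathcal O(\gamma^3)$,

$$\begin{aligned}\dot u_0&=1-\tfrac12\chi\alpha^2-\tfrac12\chi\gamma(\alpha X+\beta Y),\\ \dot u_1&=-1-\tfrac12\chi\gamma(\alpha X-\beta Y),\\ \dot u_2&=1-\tfrac12\chi\beta^2+\tfrac12\chi\gamma(\alpha X+\beta Y).\end{aligned}$$

Therefore

$$\dot r_1=-\tfrac14\chi\alpha(\alpha+2\gamma X)+\mathcal O(\gamma^3),\qquad \dot r_3=\tfrac14\chi\beta(2\gamma Y-\beta)+\mathcal O(\gamma^3).$$

Division by $\dot m=\gamma^{-1}(2+\mathcal O(\gamma^2))$ gives (5.4). ∎

The size of the drift is controlled by the following bounds.

**Lemma 5.4.** *For $m\in[0,1]$, we have $1-\frac m5\le X\le1$ and $\frac m2\le Y\le m$.*

*Proof.* We have $X=1-m+2m\bar\theta$, where $\bar\theta$ is the mean of $\theta$ with respect to the weight $\sqrt{q/n}$. This weight is $\sqrt q$ times a nonincreasing function of $\theta$. It is also $\sqrt{1-\theta}$ times the nondecreasing function $\sqrt{\theta/n}$. The means with respect to $\sqrt q$ and $\sqrt{1-\theta}$ are $\frac12$ and $\frac25$. Chebyshev's integral inequality gives $\frac25\le\bar\theta\le\frac12$, which proves the bounds on $X$.

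Next, $Y/m$ is the mean of $\theta$ with respect to the weight $q^{-1/2}h(\theta)$, where

$$h(\theta)=\frac{1-m(1-\theta)^2}{\sqrt{1-m(1-\theta)}}.$$

Hence $Y\le m$. A direct expansion gives

$$h(\theta)^2-h(1-\theta)^2=\frac{m(2\theta-1)\,[1-m+m^2q(1-q)]}{(1-m\theta)(1-m+m\theta)}.$$

This is nonnegative for $\theta\ge\frac12$, so the mean is at least $\frac12$. ∎

### 5.3. Comparison with the fitting method

*Proof of Theorem 1.2.* Derivatives of $f$ without an argument are evaluated at $u_+$. We set

$$I_-=\int_0^1(1-m)X\,dm,\qquad I_+=\int_0^1mY\,dm,\qquad \chi_+=\frac{f^{(4)}}{10f''}.$$

Across the fan, $\gamma=2\delta+\mathcal O(\delta^2)$ and $\chi=\chi_++\mathcal O(\delta)$. Conditions (1.5) give $r_1(1)=u_+$ and $r_3(0)=u_-$. Integrating (5.4), we find the remaining root at each edge:

$$\begin{aligned}u_0|_{m=0}&=2r_1(0)-u_-=u_+-\delta+2\chi_+\delta^3\big(2I_-+\tfrac13\big)+\mathcal O(\delta^4),\\ u_2|_{m=1}&=2r_3(1)-u_+=u_++2\delta+2\chi_+\delta^3\big(2I_+-\tfrac13\big)+\mathcal O(\delta^4).\end{aligned}$$

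By (1.3), $\partial c/\partial u_j=\frac13f''+\mathcal O(\delta)$. Thus

$$\begin{aligned}c_-&=2F[u_+-\delta,u_-,u_-]+\tfrac1{15}f^{(4)}\delta^3\big(2I_-+\tfrac13\big)+\mathcal O(\delta^4),\\ c_+&=2F[u_+,u_+,u_++2\delta]+\tfrac1{15}f^{(4)}\delta^3\big(2I_+-\tfrac13\big)+\mathcal O(\delta^4).\end{aligned}\tag{5.5}$$

Taylor expansion of the divided differences gives

$$\begin{aligned}2F[u_+-\delta,u_-,u_-]&=f'+\tfrac13f''\delta+\tfrac16f'''\delta^2+\tfrac1{30}f^{(4)}\delta^3+\mathcal O(\delta^4)\\&=\tfrac23f'(u_+)+\tfrac13f'(u_-)-\tfrac1{45}f^{(4)}\delta^3+\mathcal O(\delta^4),\\[3pt] 2F[u_+,u_+,u_++2\delta]&=f'+\tfrac23f''\delta+\tfrac13f'''\delta^2+\tfrac2{15}f^{(4)}\delta^3+\mathcal O(\delta^4)\\&=\tfrac13f'(u_+)+\tfrac23f'(u_-)+\tfrac1{45}f^{(4)}\delta^3+\mathcal O(\delta^4).\end{aligned}\tag{5.6}$$

The terms $\pm\frac1{45}f^{(4)}\delta^3$ cancel when (5.6) is substituted into (5.5). Since $s_-=3c_--2f'(u_-)$ by (4.3) and $s_+=c_+$, we obtain (1.6) with

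$$C_-=\frac25\int_0^1(1-m)X(m)\,dm,\qquad C_+=\frac2{15}\int_0^1mY(m)\,dm.\tag{5.7}$$

Lemma 5.4 gives $\frac7{15}\le I_-\le\frac12$ and $\frac16\le I_+\le\frac13$, which are the stated bounds on $C_\pm$.

If $f$ is a polynomial of degree at most three, then $r_1$ and $r_3$ are constant by Section 5.1, and the expansions (5.6) terminate at order $\delta^2$. In this case, $s_\pm=s_\pm^{\rm El}$ exactly. ∎

Corollary 1.3 follows at once. Indeed, $C_\pm>0$, so exactness of either formula at every $u_+\in J$ forces $f^{(4)}\equiv0$ on $J$.

## 6. Absence of Riemann invariants

We prove Theorem 1.4 by showing that the plane field spanned by the first and third eigenvectors is not integrable.

*Proof of Theorem 1.4.* By the proof of Proposition 3.3, this plane field is $\sigma^\perp$. Let $Z_j=Z(u_j)$. By (2.3), (2.4), and (2.5), it is the kernel of the one-form

$$Z_0\,du_0+Z_2\,du_2-\tfrac12\gamma\big[y_0(Z_1\,du_1+Z_2\,du_2)+y_2(Z_0\,du_0+Z_1\,du_1)\big].\tag{6.1}$$

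If $Z,y_0,y_2$ are replaced by $\hat Z,\hat y_0,\hat y_2$, then (5.1) reduces (6.1) to

$$\frac{4\hat Z_0\hat Z_2}{\hat Z_0+\hat Z_2}\,dr_2.$$

By (5.3), the form (6.1) differs from this expression by

$$\chi Z_1\Big[\tfrac12\alpha^2du_0+\tfrac12\beta^2du_2+\gamma^2(X\,dr_1-Y\,dr_3)\Big]+\mathcal O(\gamma^3).$$

We substitute $du_0=dr_1+dr_2-dr_3$ and $du_2=dr_2+dr_3-dr_1$, and divide by the coefficient of $dr_2$. Then $\sigma^\perp$ is the kernel of $dr_2+\lambda_1dr_1+\lambda_3dr_3$, where $\lambda_1,\lambda_3\in\mathcal A$ and

$$\lambda_1=\tfrac12\chi\gamma^2\big(X+\tfrac12-m\big)+\mathcal O(\gamma^3),\qquad \lambda_3=\tfrac12\chi\gamma^2\big(m-\tfrac12-Y\big)+\mathcal O(\gamma^3).$$

Write $\partial_j=\partial/\partial r_j$. A Riemann invariant is annihilated by $\partial_1-\lambda_1\partial_2$ and $\partial_3-\lambda_3\partial_2$, and hence by their commutator $\Lambda\partial_2$, where

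$$\Lambda=\partial_3\lambda_1-\partial_1\lambda_3+\lambda_1\partial_2\lambda_3-\lambda_3\partial_2\lambda_1.$$

Since the invariant has no critical points, $\Lambda$ must vanish on its domain.

We have $\gamma=2(r_3-r_1)$ and $m=(r_2-r_1)/(r_3-r_1)$. For fixed $m\in(0,1)$, each $\partial_j$ lowers the order in $\gamma$ by at most one. Therefore

$$\Lambda=\chi\gamma\,\big[\,2(X-Y)+1-mX'-(1-m)Y'\,\big]+\mathcal O(\gamma^2).$$

The functions $X$ and $Y$ are smooth on $[0,1)$, with $X(0)=1$, $Y(0)=0$, and $Y'(0)=\frac12$. Thus the bracket equals $\frac52$ at $m=0$.

If $f$ is not a polynomial of degree at most three, we can choose $u_1\in I$ with $\chi\ne0$. Taking first $m>0$ small and then $\gamma>0$ small, we obtain a point of $\Omega$ at which $\Lambda\neq0$. The eigenvalue $\kappa$ is simple, so $\Lambda$ is real analytic on the connected set $\Omega$. Hence $\Lambda$ does not vanish identically on any nonempty open subset of $\Omega$. ∎

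## References

[1] S. Benzoni-Gavage, C. Mietka, and L. M. Rodrigues, *Modulated equations of Hamiltonian PDEs and dispersive shocks*, Nonlinearity 34 (2021), 578–641; arXiv:1911.10067.

[2] S. Benzoni-Gavage, P. Noble, and L. M. Rodrigues, *Stability of periodic waves in Hamiltonian PDEs*, arXiv:1312.1964.

[3] C. F. Driscoll and T. M. O'Neil, *Modulational instability of cnoidal wave solutions of the modified Korteweg–de Vries equation*, J. Math. Phys. 17 (1976), 1196–1200.

[4] G. A. El, *Resolution of a shock in hyperbolic systems modified by weak dispersion*, Chaos 15 (2005), 037103.

[5] G. A. El, R. H. J. Grimshaw, and N. F. Smyth, *Unsteady undular bores in fully nonlinear shallow-water theory*, Phys. Fluids 18 (2006), 027104.

[6] G. A. El and M. A. Hoefer, *Dispersive shock waves and modulation theory*, Physica D 333 (2016), 11–65.

[7] A. V. Gurevich and L. P. Pitaevskii, *Nonstationary structure of a collisionless shock wave*, Sov. Phys. JETP 38 (1974), 291–297.

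[8] Y. Hiraoka and Y. Kodama, *Normal form and solitons*, in: Integrability, Lecture Notes in Physics 767, Springer, 2009.

[9] M. A. Hoefer, *Shock waves in dispersive Eulerian fluids*, J. Nonlinear Sci. 24 (2014), 525–577.

[10] M. A. Johnson and K. Zumbrun, *Rigorous justification of the Whitham modulation equations for the generalized Korteweg–de Vries equation*, Stud. Appl. Math. 125 (2010), 69–89.

[11] A. M. Kamchatnov, Y.-H. Kuo, T.-C. Lin, T.-L. Horng, S.-C. Gou, R. Clift, G. A. El, and R. H. J. Grimshaw, *Undular bore theory for the Gardner equation*, Phys. Rev. E 86 (2012), 036605.

[12] C. D. Levermore, *The hyperbolic nature of the zero dispersion KdV limit*, Comm. Partial Differential Equations 13 (1988), 495–514.

[13] T. R. Marchant and N. F. Smyth, *An undular bore solution for the higher-order Korteweg–de Vries equation*, J. Phys. A 39 (2006), L563–L569.

[14] C. Muñoz, *On the inelastic two-soliton collision for gKdV equations with general nonlinearity*, Int. Math. Res. Not. (2010), 1624–1719.

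[15] F. Natali, D. E. Pelinovsky, and S. Wang, *Stability of periodic waves in the model with intensity-dependent dispersion*, arXiv:2603.28514.

[16] G. B. Whitham, *Non-linear dispersive waves*, Proc. R. Soc. London A 283 (1965), 238–261.
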